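\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\pp{\partial}
\def\na{\nabla}
\def\va{\varepsilon}
\def\ka{\kappa}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\sK{\mathsf{K}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Large solutions to the 2D MHD system]{Global large solutions to the 2D MHD system with a velocity damping term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible magnetohydrodynamic (MHD) system in the plane with a velocity damping term and without viscosity or magnetic diffusion. Smooth data of any amplitude and any energy are shown to generate a global smooth solution, provided that the horizontal magnetic field is bounded away from zero and the data vary slowly enough in the horizontal direction. This follows from a global well-posedness theorem near an arbitrary non-vanishing sheared field, for sub-Alfv\'enic perturbations of small energy. That theorem requires no smallness of the amplitude and no regularity across the field lines, so it allows any number of current-vortex sheets. All these solutions relax to equilibrium, and we give explicit decay rates.
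\end{abstract}
\maketitle

\section{Introduction}

We study large solutions of the 2D magnetohydrodynamic (MHD) system with a velocity damping term,
\begin{equation}\label{mhd}
\begin{cases}
\pp_tU+U\cdot\na U+\ka U+\na P=B\cdot\na B,\qquad (t,x,y)\in\R_+\times\R^2,\\
\pp_tB+U\cdot\na B=B\cdot\na U,\\
\na\cdot U=\na\cdot B=0,\\
(U,B)|_{t=0}=(U_0,B_0).
\end{cases}
\end{equation}
Here $U=(u,v)$ is the velocity, $B$ the magnetic field, $P$ the total pressure and $\ka>0$ the damping coefficient. If we write $B=\na^\perp\phi=(\pp_y\phi,-\pp_x\phi)$, the second equation says that the level curves of $\phi$, the field lines, move with the fluid. The system thus loses energy while keeping the topology of the field, as in Moffatt's theory of magnetic relaxation \cite{Mo,BFV}. If $(U,B)$ is a solution, then $(U,B)(Lt,Lx,Ly)$ is a solution with $\ka$ replaced by $L\ka$.

The basic question is which data generate global solutions. The damping has no smoothing effect, and it does not act on $B$ directly. Once the vorticity or the current exceeds $\ka$, the usual energy estimates give only local existence, as for the ideal system.

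Global solutions have been found near a background magnetic field. For the ideal system this goes back to Bardos, Sulem and Sulem \cite{BSS}. For the viscous non-resistive system see \cite{LXZ,RWXZ,HL}, and the introduction of \cite{WYZZ} for the recent reduction to smallness in $H^2$ by Ding, Pan and Zhu. Sheared backgrounds for the viscous system are treated in \cite{CHZ}. For \eqref{mhd}, Wu, Wu and Xu \cite{WWX} proved global existence and decay near $(0,e_1)$ for perturbations that are small in high-order Sobolev spaces based on $L^2$ and $L^1$. Later work covers other domains, three dimensions and compressible flows \cite{DYZ,JJZ,QWXZ}. In all the global results for \eqref{mhd} in this literature, the perturbation is continuous and small compared with the background field. Rougher solutions of the ideal system have been studied by separate methods. These include vortex patches \cite{Hm}, a single current-vortex sheet locally in time \cite{CMST,SWZ}, and a single weak sheet globally in time \cite{CL}.

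In this paper we construct global solutions of \eqref{mhd} for perturbations that are neither small nor continuous, around every non-vanishing sheared field. Let $\beta$ be a measurable function with $|\beta|$ bounded above and away from zero. Then $(0,\beta(y)e_1)$ is a steady state, with a current sheet at each jump of $\beta$. We say that $Y(x,a)$ gives \emph{flux coordinates} for $B$ if $Y$ is Lipschitz, $h=Y_a$ has a positive lower bound, and
\begin{equation}\label{flux}
B\circ\Psi=\frac{\beta(a)}{h}\,(1,Y_x),\qquad \Psi(x,a)=(x,Y(x,a)).
\end{equation}
The field lines are then the graphs $y=Y(x,a)$, the variable $a$ labels them, and $\pp_x$ differentiates along them. For example, if $B$ is bounded and $\beta$, $\pp_y\phi$ have positive lower bounds, then $Y$ is defined by $\phi(x,Y)=\Phi(a)$, where $\Phi'=\beta$.

We let the graphs move with the fluid and regard $U$, $B$, $P$ as functions of $(t,x,a)$. Put $b=B_1=\beta/h$ and
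\begin{equation}\label{mq}
m=(hu,\ v-uY_x),\qquad q=(1-h,\ Y_x),\qquad w=(m,q).
\end{equation}
With $\na=(\pp_x,\pp_a)$, the system \eqref{mhd} becomes
\begin{equation}\label{sys}
\begin{cases}
G\,\big(m_t+\ka m+2u\,m_x-\rho\,q_x\big)+\na P=0,\\
q_t=m_x,\qquad \na\cdot m=\na\cdot q=0,
\end{cases}
\end{equation}
where
\[
\rho=b^2-u^2,\qquad G=\begin{pmatrix}(1+q_2^2)/h&q_2\\ q_2&h\end{pmatrix}.
\]
The matrix $G$ is positive definite, and $G,u,\rho$ are smooth functions of $w$ and $\beta^2$.

Our proof uses two features of \eqref{sys}. First, $w$ is differentiated in $a$ only in the linear constraints. When $|u|<|b|$, that is, when the flow is sub-Alfv\'enic, we therefore obtain energy estimates that involve no derivative across the field lines. Second, in a suitable parameter each field line moves as a \emph{linear} damped string, driven by a pressure force $F$. The constraints allow us to bound $F$ on every single line by $L^2$ norms taken over all lines. If the total energy is small, each line is then an almost free string, however large its own amplitude.

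We use the spaces
\[
\cH^k=L^2_aH^k_x,\qquad \c L^k=L^\infty_aH^k_x,\qquad X^k=\cH^k\cap\c L^{k-2},
\]
and write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. None of $\cH^k$, $\c L^k$, $X^k$ measures any regularity in $a$. A solution of \eqref{sys} on $[0,T]$ is called \emph{regular} if
\[
w\in L^\infty(0,T;X^4),\qquad w_t\in L^\infty(0,T;L^2\cap L^\infty),\qquad \na P\in L^\infty(0,T;L^2),
\]
and $h$ and $|b|-|u|$ have positive lower bounds. The perturbation of the equilibrium is measured by
\[
W=\big(U,\ B-\beta(a)e_1\big),
\]
regarded as a function of $(t,x,a)$.

Our first result concerns smooth data of arbitrary size. We write $H^\infty=\bigcap_kH^k(\R^2)$.

\begin{thm}\label{th1}
Let $\ka=1$. Let $\beta$ be smooth and bounded together with all its derivatives, with $\inf\beta>0$, and let $\Phi'=\beta$. Let $u_0,v_0,\psi_0\in H^\infty$ and $\phi_0=\Phi(y)+\psi_0$ satisfy
\[
\pp_xu_0+\pp_yv_0=0,\qquad \inf\pp_y\phi_0>0.
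\]
Then there is $L_0$ such that, for every $L\ge L_0$, the system \eqref{mhd} with data
\[
U_0(x,y)=\Big(u_0,\frac{v_0}{L}\Big)\Big(\frac xL,y\Big),\qquad
B_0(x,y)=\na^\perp\Big[\phi_0\Big(\frac xL,y\Big)\Big]
\]
has a unique global solution with $(U,B-\beta(y)e_1)\in C([0,\infty);H^k)$ for all $k$. Moreover,
\[
\|U(t)\|_\infty\le C(1+t/L^2)^{-\frac12},\qquad \lim_{t\to\infty}\|B(t)-\beta(y)e_1\|_\infty=0.
\]
If $\beta$ is constant, then $\|B(t)-\beta e_1\|_\infty\le C(1+t/L^2)^{-\frac14}$. The constant $C$ is independent of $L$.
\end{thm}

The case $\beta=1$ is the setting of \cite{WWX}. The amplitude, vorticity and current of these data can be arbitrarily large and do not decrease to zero as $L\to\infty$, while the energy grows like $L$. Theorem \ref{th1} is deduced from the following main result.

\begin{thm}\label{th2}
For every $M\ge1$ there are $\va_0>0$ and $C$, depending only on $M$, with the following property. Let $\ka\ge1$, and let $\beta$ be measurable with $M^{-1}\le|\beta|\le M$. Let $U_0=(u_0,v_0)$ be divergence-free and let $B_0=(b_0,B_{0,2})$ have flux coordinates $Y_0$. Assume that
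\begin{equation}\label{hyp}
|b_0|-|u_0|\ge M^{-1},\qquad \|W_0\|_{X^4}\le M,\qquad \|W_0\|_2\le\va_0 .
\end{equation}
Then \eqref{sys} has a unique global regular solution, and the corresponding pair $(U,B)$ solves \eqref{mhd} in the sense of distributions. Furthermore:
\begin{itemize}
\item[1)] For all $t\ge0$, we have $|b|-|u|\ge C^{-1}$, $\|W(t)\|_{X^4}\le C$, and
\[
\|U(t)\|_\infty\le C(1+t/\ka)^{-\frac12},\qquad \|B(t)-\beta(a)e_1\|_\infty\le C(1+t/\ka)^{-\frac14}.
\]
\item[2)] $\|W(t)\|_2\to0$ as $t\to\infty$. If $Y_0-a\in L^2$, then also $\|Y(t)-a\|_\infty\to0$.
\item[3)] If $\beta$ is smooth with bounded derivatives and $W_0\in H^\infty$, then $W\in C([0,\infty);H^k)$ for all $k$.
\end{itemize}
\end{thm}

Only the energy is assumed to be small, and this does not make the amplitude small. To see this, take $\beta=1$ and
\[
m_0=\na^\perp\big[\delta\,\chi_1(x,a/\delta)\big],\qquad q_0=\na^\perp\big[\delta\,\chi_2(x,a/\delta)\big],
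\]
with $\chi_i\in C_c^\infty(\R^2)$, $|\pp_2\chi_1|<1$ and $\pp_2\chi_2<1$. The theorem applies for all small $\delta$. The amplitude is of order one, and the vorticity and current are of order $1/\delta$. The profiles $\chi_i$ may even be merely Lipschitz in the second variable. In general $\beta$ and $W_0$ may jump across any set of field lines, and the jumps need not be small. The first condition in \eqref{hyp} is of the same kind as the classical condition that excludes the Kelvin--Helmholtz instability of current-vortex sheets \cite{CMST,SWZ}.

Combined with a theorem of Hamel and Nadirashvili \cite{HN}, Theorem \ref{th2} shows that the absence of null points is by itself enough for stability.

\begin{cor}\label{cor}
Let $\ka=1$ and let $(0,\bar B)$ be any steady state of \eqref{mhd} such that $\bar B$ is smooth and bounded together with all its derivatives, and $\inf|\bar B|>0$. If $U_0,\psi_0\in H^\infty$, $\na\cdot U_0=0$, and $\|U_0\|_{H^4}+\|\psi_0\|_{H^5}$ is small enough, then the solution with data $(U_0,\bar B+\na^\perp\psi_0)$ is global and smooth. It converges uniformly to $(0,\bar B)$ as $t\to\infty$.
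\end{cor}

These results do not settle the global regularity problem for arbitrary data. In particular, they say nothing about fields with null points or closed field lines.

Several of our tools have well-known precedents. Flux coordinates are a form of the von Mises transformation, and are the analogue of the isopycnal coordinates used in \cite{BD}. The role of a non-vanishing tangential field in preventing a loss of derivatives was found for boundary layers in \cite{LXY}. The wave equation for field lines in Lagrangian variables is classical and underlies \cite{LXZ}. The cross terms in our energy functional are those of Matsumura and Nishida \cite{MN}. Slowly varying large data were studied for the Navier--Stokes equations by Chemin and Gallagher \cite{CG}, and small-energy data with large oscillations for compressible flow by Huang, Li and Xin \cite{HLX}.

Theorem \ref{th2} is proved by a continuity argument, which we now describe. Since \eqref{sys} involves only $\beta^2$, we may assume that $\beta>0$ when we study it. For $K\ge M$, let $\cA(K)$ be the set of pairs $w=(m,q)$ of divergence-free fields such that
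\[
h\ge K^{-1},\qquad \beta-|m_1|\ge K^{-1},\qquad \|w\|_{\cH^3}+\|w\|_{\c L^2}\le K .
\]
Note that $\beta-|m_1|=h(b-|u|)$. On $\cA(K)$, the quantities $h$, $b$, $\rho$ and the eigenvalues of $G$ are bounded above and below in terms of $K$. Set
\begin{gather*}
d_k(w)=\|w_x\|_{\cH^{k-1}},\qquad Z(w)=\|w_x\|_\infty+d_3(w),\\
\mu(w)=\|m\|_\infty+\|m_x\|_\infty,\qquad \Lambda^2=\ka\mu^2+\ka^{-1}Z^2 .
\end{gather*}
We call $w$ \emph{tangentially smooth} if $w,w_t\in L^\infty(0,T;X^k)$ for all $k$.

\begin{prop}\label{boot}
For every $M\ge1$ there are $K\ge2M$ and $\va_0>0$ such that the following holds for all $\ka\ge1$ and $T>0$. Let $w$ be a tangentially smooth solution of \eqref{sys} on $[0,T]$ with
\begin{equation}\label{data}
w_0\in\cA(M),\qquad \|w_0\|_{\cH^4}\le M,\qquad \va:=\|w_0\|_2\le\va_0 .
\end{equation}
Suppose that
\begin{equation}\label{bs}
w(t)\in\cA(K)\quad\text{for }0\le t\le T,\qquad \int_0^T\Lambda^2\,dt\le K .
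\end{equation}
Then \eqref{bs} holds with $K$ replaced by $K/2$, and $\|w(t)\|_{\cH^4}\le C(M)$ on $[0,T]$.
\end{prop}

The rest of the paper is organized as follows. Section \ref{sec2} derives \eqref{sys}, estimates the kernels of the damped string and records two tool lemmas. Section \ref{sec3} bounds the pressure, and Section \ref{sec4} contains the energy estimates. Section \ref{sec5} estimates the solution on each field line and proves Proposition \ref{boot}. Sections \ref{sec6} and \ref{sec7} complete the proofs of the main results. The appendix gives the local theory and the propagation of regularity across the field lines.

\section{Preliminary}\label{sec2}

This section has three parts: the change of variables, the linear estimates on a single line, and the tool lemmas.

\subsection{Flux coordinates}
Let $D=\pp_t+u\pp_x$ and
\[
A=\frac1h\na\Psi=\begin{pmatrix}1/h&0\\ q_2/h&1\end{pmatrix}.
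\]
Then $U=Am$, $B=\beta Ae_1$ and $G=hA^TA$. For every compactly supported Lipschitz function $\zeta$,
\[
\int U\cdot\na_{x,y}\zeta\,dxdy=\int m\cdot\na(\zeta\circ\Psi)\,dxda,
\]
and the same holds with $U,m$ replaced by $B,\beta e_1$. Hence $B$ is divergence-free, and $U$ is divergence-free if and only if $m$ is. The identity $\na\cdot q=0$ just says that $Y_{xa}=Y_{ax}$. So the data in Theorem \ref{th2} give admissible data for \eqref{sys}.

\begin{lemma}\label{lem:coord}
Let $w$ be a regular solution of \eqref{sys}. Put $Y=Y_0+\int_0^tm_2\,dt'$, and define $U,B$ by \eqref{flux} and \eqref{mq}. Then
\begin{equation}\label{string}
DU+\ka U-b\,\pp_xB=-(\na_{x,y}P)\circ\Psi,\qquad DB=b\,\pp_xU,
\end{equation}
and $(U,B)$ solves \eqref{mhd} in the sense of distributions. Moreover,
\begin{equation}\label{energy}
\frac12\frac d{dt}\int h|W|^2\,dxda+\ka\int h|U|^2\,dxda=0 .
\end{equation}
\end{lemma}

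\begin{proof}
From $q_t=m_x$ and $\na\cdot m=0$ we see that $Y_x=q_2$ and $Y_a=1-q_1=h$ for all $t$. We also get
\[
h_t+(hu)_x=0,\qquad DY=v,\qquad Dq=m_x+uq_x .
\]
Since $u=m_1/h$ and $v=m_2+uq_2$,
\[
Du=h^{-1}(Dm_1+uDq_1),\qquad Dv=Dm_2+uDq_2+q_2Du .
\]
In other words, $DU=A(m_t+2um_x+u^2q_x)$. Similarly $b\,\pp_xB=A(b^2q_x)$. Therefore
\begin{equation}\label{AN}
DU+\ka U-b\,\pp_xB=AN,\qquad N=m_t+\ka m+2um_x-\rho q_x .
\end{equation}
After multiplication by $hA^T=(\na\Psi)^T$, the first equation in \eqref{string} becomes $GN+\na P=0$. The second follows from $Db=bu_x$ and $Dq_2=v_x-u_xq_2$.

Let $\zeta(t,x,y)$ be a test function. Then $\pp_t\zeta+U\cdot\na_{x,y}\zeta$ and $B\cdot\na_{x,y}\zeta$ correspond to $D(\zeta\circ\Psi)$ and $b\,\pp_x(\zeta\circ\Psi)$. Since $h_t+(hu)_x=0$ and $(hb)_x=0$, both $D$ and $b\,\pp_x$ are skew-symmetric for the measure $h\,dxdadt=dxdydt$. Integrating by parts in $t$ and $x$ only, we turn \eqref{string} into the weak form of \eqref{mhd}.

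Finally, multiply \eqref{string} by $hW$ and integrate. The magnetic terms add up to $\int\beta\,\pp_x\big(U\cdot(B-\beta e_1)\big)=0$, and the pressure term is $\int m\cdot\na P=0$. This gives \eqref{energy}.
\end{proof}

\subsection{Linear operators}
We consider the damped string
\begin{equation}\label{ds}
\hat u_t+\ka\hat u-\hat b_s=-f,\qquad \hat b_t=\hat u_s,\qquad s\in\R .
\end{equation}
Let $V=(\hat u,\hat b-\beta)$, where $\beta$ is a constant. We split $V=V^0+V^f$, where $V^0=(\hat u^0,\hat b^0-\beta)$ is the solution with $f=0$ and the same data. With $\theta=t/\ka$ and a small absolute constant $c>0$, define
\begin{align*}
\gamma_0(t)&=\ka e^{-c\ka t}+\min(\theta^{-\frac14},\theta^{-\frac34}),\\
\gamma_1(t)&=\ka e^{-c\ka t}+\ka^{-1}\min(\theta^{-\frac34},\theta^{-\frac54}),\\
\gamma_2(t)&=e^{-c\ka t}+\ka^{-1}(1+\theta)^{-\frac34}.
\end{align*}
Uniformly in $\ka\ge1$,
\begin{equation}\label{gam}
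\ka^{-1}\int_0^\infty\gamma_0^2\,dt+\int_0^\infty\gamma_1\,dt\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $\ka\ge1$, and let $*$ denote convolution in time over $[0,t]$. The following hold with absolute constants.
\begin{itemize}
\item[1)] If $\hat b-|\hat u|\ge c_0$ at $t=0$, then $\hat b^0-|\hat u^0|\ge c_0$ for all $t\ge0$.
\item[2)] $\|V^0(t)\|_{H^k}\le\|V(0)\|_{H^k}$ and $\|V^f(t)\|_{H^k}^2\le\ka^{-1}\int_0^t\|f\|_{H^k}^2\,dt'$. Also $V^0(t)\to0$ in $L^2$ as $t\to\infty$.
\item[3)] $\ka\|\hat u\|_{W^{1,\infty}}+\|\hat b_s\|_{L^\infty}\lesssim\gamma_0\|V(0)\|_{H^2}+\gamma_1*\|f\|_{H^2}$.
\item[4)] $\|\hat b-\beta\|_{L^\infty}\lesssim(1+\theta)^{-\frac14}\|V(0)\|_{H^2}+\gamma_2*\|f\|_{H^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $z^\pm=\hat b^0\pm\hat u^0-c_0$ satisfy
\[
(\pp_t\mp\pp_s)\big(e^{\ka t/2}z^\pm\big)=\frac\ka2\,e^{\ka t/2}z^\mp .
\]
Picard iteration along the characteristics shows that $z^\pm$ remain non-negative. This proves 1). The two bounds in 2) follow from
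\[
\frac12\frac d{dt}\|V\|_{H^k}^2+\ka\|\hat u\|_{H^k}^2=-\langle f,\hat u\rangle_{H^k}.
\]

Let $\sigma$ be the Fourier variable. The solution operator of \eqref{ds} with $f=0$ has the symbol
\[
\begin{pmatrix}\sK_t&i\sigma\sK\\ i\sigma\sK&\sK_t+\ka\sK\end{pmatrix},\qquad
\sK=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad
\lambda_\pm=\frac{-\ka\pm\sqrt{\ka^2-4\sigma^2}}2 .
\]
If $|\sigma|\le\ka/4$, then $-2\sigma^2/\ka\le\lambda_+\le-\sigma^2/\ka$, $\lambda_-\le-\ka/2$ and $\lambda_+-\lambda_-\ge\ka/2$. If $|\sigma|\ge\ka/4$, then $\operatorname{Re}\lambda_\pm\le-\ka/16$, and so $|\sigma\sK|+|\sK_t|\lesssim e^{-c\ka t}$. With $p=e^{-\sigma^2\theta}\mathbf 1_{|\sigma|\le\ka}$, we obtain
\[
\ka|\sK|\lesssim p+e^{-c\ka t},\qquad
|\sigma\sK|\lesssim\frac{|\sigma|}\ka\,p+e^{-c\ka t},\qquad
|\sK_t|\lesssim\frac{\sigma^2}{\ka^2}\,p+e^{-c\ka t}.
\]
The convergence in 2) follows by dominated convergence.

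A multiplier $g(\sigma)$ maps $H^2$ to $L^\infty$ with norm at most $C\|\langle\sigma\rangle^{-2}g\|_{L^2}$. The contribution of $\hat u(0)$ to the left side of 3) is therefore bounded by $\|\hat u(0)\|_{H^2}$ times
\[
\ka e^{-c\ka t}+\ka^{-1}\|\sigma^2\langle\sigma\rangle^{-1}p\|_{L^2}\lesssim\min(\gamma_0,\gamma_1),
\]
where the bound by $\gamma_0$ uses $|\sigma|\le\ka$ on the support of $p$. The corresponding factor for $\hat b(0)-\beta$ is $\ka e^{-c\ka t}+\|\sigma\langle\sigma\rangle^{-1}p\|_{L^2}\lesssim\gamma_0$. In 4) the two factors are $\gamma_2$ and $(1+\theta)^{-1/4}$. Since $f$ enters only the first equation, Duhamel's formula gives 3) and 4).
\end{proof}

\subsection{Tool lemmas}
The first lemma is our only source of regularity across the field lines.

\begin{lemma}\label{lem:trace}
Let $f=(f_1,f_2)\in\cH^{k+1}$. Let $g=f_2$ if $f$ is divergence-free, and $g=f_1$ if $f$ is a gradient. Then
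\[
\|g\|_{\c L^k}^2\le2\|f\|_{\cH^k}\|f_x\|_{\cH^k}.
\]
\end{lemma}

\begin{proof}
In the first case $g_a=-\pp_xf_1$, and in the second $g_a=\pp_xf_2$. Now use $\|g\|^2_{\c L^k}\le2\|g\|_{\cH^k}\|g_a\|_{\cH^k}$.
\end{proof}

The second lemma consists of the one-dimensional Moser inequalities \cite[Chapter 2]{Ma}, applied on each line and then integrated in $a$.

\begin{lemma}\label{lem:moser}
For $j\ge1$,
\begin{align*}
\|\pp_x^j(gf)\|_2&\lesssim\|g\|_\infty\|\pp_x^jf\|_2+\|\pp_x^jg\|_2\|f\|_\infty,\\
\|[\pp_x^j,g]f\|_2&\lesssim\|g_x\|_\infty\|\pp_x^{j-1}f\|_2+\|\pp_x^jg\|_2\|f\|_\infty .
\end{align*}
If $\Gamma(w,\beta)$ is smooth for $h>0$, and $w$ and $1/h$ are bounded, then $\|\pp_x^j\Gamma(w,\beta)\|_2\lesssim\|\pp_x^jw\|_2$. The same inequalities hold on each line $a=\mathrm{const}$.
\end{lemma}

Each of $W=(Am,\beta q/h)$ and $w$ is a smooth function of the other and vanishes with it. By Lemma \ref{lem:moser}, their norms in $\cH^k$ and in $\c L^k$ are comparable as long as $W$ is bounded and $|b|$ is bounded below. In particular, \eqref{hyp} implies \eqref{data} after a change of $M$ and $\va_0$.

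\section{Estimates on the pressure}\label{sec3}

The local theory will need the same estimates as the global one, so we work with the linear system
\begin{equation}\label{lin}
\begin{cases}
\tilde G\,\big(n+2\tilde u\,m_x-\tilde\rho\,q_x\big)+\na P=S,\qquad n:=m_t+\ka m,\\
q_t=m_x,\qquad\na\cdot m=\na\cdot q=0 .
\end{cases}
\end{equation}
A tilde means that a coefficient is computed from a given function $\tilde w$ with values in $\cA(K)$. Until the end of Section \ref{sec4}, $w$ and $\tilde w$ are tangentially smooth, and implicit constants depend only on $K$ and on the order of differentiation. They do not depend on $\ka$ or $T$.

The field $n$ is divergence-free. Solving the first row of \eqref{lin} for $n_1$, we get
\begin{equation}\label{first}
n_1+2\tilde u\,\pp_xm_1-\tilde\rho\,\pp_xq_1=-\tilde hF,
\end{equation}
where
\begin{equation}\label{F}
F=\frac{P_x-S_1+\tilde q_2\,(n_2+2\tilde u\,\pp_xm_2-\tilde\rho\,\pp_xq_2)}{1+\tilde q_2^2}.
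\end{equation}
Apart from the coefficients and $S_1$, the force $F$ contains only $P_x$ and second components of divergence-free fields. Lemma \ref{lem:trace} applies to all of these.

\begin{lemma}\label{lem:P}
Let $w$ solve \eqref{lin} with $S=0$. Then
\begin{itemize}
\item[1)] $\|(n,\na P)\|_{\cH^{k-1}}\lesssim d_k(w)$ for $k=1,2,3$;
\item[2)] $\|n\|_\infty\lesssim Z(w)$;
\item[3)] $\|(n,\na P)\|_{\cH^{k-1}}\lesssim d_k(w)+Z(w)\,d_k(\tilde w)$ for all $k\ge1$;
\item[4)] $\|F\|_{\c L^2}^2\lesssim d_3(w)\big(d_4(w)+Z(w)\,d_4(\tilde w)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g=-\tilde G(2\tilde u\,m_x-\tilde\rho\,q_x)$. For $j\ge0$,
\[
\tilde G\,\pp_x^jn+\na\pp_x^jP=\pp_x^jg-[\pp_x^j,\tilde G]n .
\]
Testing with the divergence-free field $\pp_x^jn$ gives
\begin{equation}\label{ell}
\|\pp_x^j(n,\na P)\|_2\lesssim\|\pp_x^jg\|_2+\|[\pp_x^j,\tilde G]n\|_2 .
\end{equation}
The coefficients are bounded, and their $x$-derivatives are bounded in $\c L^1$. Hence $\|g\|_{\cH^j}\lesssim d_{j+1}(w)$ for $j\le2$. The commutator vanishes for $j=0$. For $j=1$ it is bounded by $\|\tilde G_x\|_\infty\|n\|_2$, and for $j=2$ by
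\[
2\|\tilde G_x\|_\infty\|n_x\|_2+\|\tilde G_{xx}\|_{L^\infty_aL^2_x}\|n\|_{L^2_aL^\infty_x}\lesssim\|n\|_{\cH^1}.
\]
This proves 1).

By 1) and Lemma \ref{lem:trace}, $\|(n_2,P_x)\|_\infty\lesssim\|(n_2,P_x)\|_{\c L^1}\lesssim d_3(w)$. Then \eqref{F} gives $\|F\|_\infty\lesssim Z(w)$, and \eqref{first} gives 2).

For $1\le j\le k-1$, Lemma \ref{lem:moser} and 2) bound the right side of \eqref{ell} by
\[
C\big(d_k(w)+Z(w)\,d_k(\tilde w)+\|\pp_x^{j-1}n\|_2\big).
\]
Induction on $j$ proves 3). Finally, $H^2(\R)$ is an algebra, so Lemma \ref{lem:trace} yields
\[
\|F\|_{\c L^2}^2\lesssim\|(P_x,n_2,\pp_xm_2,\pp_xq_2)\|_{\c L^2}^2
\lesssim\|(\na P,n,w_x)\|_{\cH^2}\|(\na P,n,w_x)\|_{\cH^3}.
\]
Now 4) follows from 1) and 3).
\end{proof}

\section{Energy estimates}\label{sec4}

We write $f^j=\pp_x^jf$. If $w$ solves \eqref{lin} with $S=0$, then
\begin{equation}\label{jeq}
\tilde G\,\big(m^j_t+\ka m^j+2\tilde u\,m^{j+1}-\tilde\rho\,q^{j+1}\big)+\na P^j=R_j,
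\end{equation}
where
\[
R_j=-[\pp_x^j,\tilde G]n-[\pp_x^j,2\tilde u\tilde G]m_x+[\pp_x^j,\tilde\rho\tilde G]q_x .
\]
We have $R_0=0$. Since $Z(\tilde w)\lesssim1$, Lemmas \ref{lem:moser} and \ref{lem:P} give
\begin{equation}\label{R}
\|R_j\|_2\lesssim Z(\tilde w)\,d_j(w)+Z(w)\,d_j(\tilde w),\qquad j\ge1 .
\end{equation}
Define
\[
e_j=\frac12\int\big(\tilde Gm^j\cdot m^j+\tilde\rho\,\tilde Gq^j\cdot q^j\big)\,dxda\approx\|w^j\|_2^2 .
\]
We test \eqref{jeq} with $m^j$, use $m^{j+1}=q^j_t$ and integrate by parts in $x$. The pressure drops out, and we find
\begin{equation}\label{ej}
\frac{de_j}{dt}+\ka\int\tilde Gm^j\cdot m^j=I_j+\frac12\int(\tilde\rho\tilde G)_t\,q^j\cdot q^j,
\end{equation}
where
\[
I_j=\int\Big(\frac12\tilde G_tm^j+(\tilde u\tilde G)_xm^j-(\tilde\rho\tilde G)_xq^j+R_j\Big)\cdot m^j .
\]

We now take $\tilde w=w$. The next lemma needs no smallness for its first two conclusions.

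\begin{lemma}\label{lem:E}
Let $w$ be a tangentially smooth solution of \eqref{sys} satisfying \eqref{data} and \eqref{bs}, with $\va\le1$ and $\ka\ge1$. Then
\begin{gather}
\sup_{[0,T]}\|w\|_{\cH^4}^2+\int_0^T\big(\ka\|m\|_{\cH^4}^2+\ka^{-1}d_4^2\big)\,dt\lesssim1,\label{E1}\\
d_4(t)+\|F(t)\|_{\c L^2}\lesssim(1+t/\ka)^{-\frac12},\label{E2}\\
\sup_{[0,T]}\|w\|_{\cH^3}^2+\int_0^T\big(\ka\|m\|_{\cH^3}^2+\ka^{-1}d_3^2+\ka^{-1}\|F\|_{\c L^2}^2\big)\,dt\lesssim\va^{\frac16}.\label{E3}
\end{gather}
\end{lemma}

\begin{proof}
The identity \eqref{energy} gives
\begin{equation}\label{E0}
\sup_{[0,T]}\|w\|_2^2+\ka\int_0^T\|m\|_2^2\,dt\lesssim\va^2 .
\end{equation}
Let
\[
\cD=\ka\|m_x\|_{\cH^3}^2+\ka^{-1}\|q_{xx}\|_{\cH^2}^2,
\]
and let $1\le j\le4$. The matrix $G$ depends only on $q$, so $|G_t|\lesssim|m_x|$. By \eqref{R},
\[
|I_j|\lesssim Zd_4\|m^j\|_2\le\Lambda d_4\cD^{\frac12}.
\]
Since $\rho=(\beta^2-m_1^2)/h^2$, Lemma \ref{lem:P} gives
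\[
|(\rho G)_t|\lesssim|m_x|+|m||m_t|\lesssim|m_x|+\mu(Z+\ka\mu)\lesssim|m_x|+\Lambda^2 .
\]
Moreover, $\int|m_x||q^j|^2$ is bounded by $Z\|m_x\|_2d_4$ if $j=1$, and by $\mu\|q^j\|_2d_4$ if $j\ge2$. Both are at most $\Lambda d_4\cD^{1/2}$. Thus, for some $c>0$,
\begin{equation}\label{sumE}
\frac d{dt}\sum_{j=1}^4e_j+c\ka\|m_x\|_{\cH^3}^2\lesssim\Lambda d_4\cD^{\frac12}+\Lambda^2d_4^2 .
\end{equation}

To obtain dissipation for $q$, let $J_j=-\int Gm^j\cdot q^{j+1}$ for $0\le j\le3$. Testing \eqref{jeq} with the divergence-free field $-q^{j+1}$ gives
\begin{align*}
\frac{dJ_j}{dt}+\int\rho\,Gq^{j+1}\cdot q^{j+1}
={}&\int(Gm^{j+1}+G_xm^j)\cdot m^{j+1}\\
&+\int\big(\ka Gm^j+2uGm^{j+1}-G_tm^j-R_j\big)\cdot q^{j+1}.
\end{align*}
Hence
\begin{equation}\label{J}
\frac{dJ_j}{dt}+c\|q^{j+1}\|_2^2\lesssim\ka^2\|m^j\|_2^2+\|m^{j+1}\|_2^2+\|R_j\|_2^2 .
\end{equation}
For $\delta=\delta(K)>0$ small enough,
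\[
\cE=\sum_{j=1}^4e_j+\frac\delta\ka\sum_{j=1}^3J_j\approx d_4^2 .
\]
We have $\ka^{-1}\|R_j\|_2^2\lesssim\Lambda^2d_4^2$. So \eqref{sumE}, \eqref{J} and Young's inequality yield
\begin{equation}\label{main}
\frac{d\cE}{dt}+c\cD\lesssim\Lambda^2\cE .
\end{equation}
By \eqref{bs} and Gronwall's inequality, $\sup\cE+\int_0^T\cD\,dt\lesssim1$.

Interpolating this with \eqref{E0} gives $\ka\int_0^T\|m_x\|_2^2\,dt\lesssim\va$. Also $|J_0|\lesssim\va$. So \eqref{J} with $j=0$ gives
\begin{equation}\label{d1}
\ka^{-1}\int_0^Td_1^2\,dt\lesssim\va ,
\end{equation}
and \eqref{E1} follows.

Next, \eqref{main} implies
\[
\frac d{dt}\big[(1+t/\ka)\cE\big]\le\ka^{-1}\cE+C\Lambda^2(1+t/\ka)\cE .
\]
The first term on the right is integrable by \eqref{E1}, so $(1+t/\ka)\cE\lesssim1$. Lemma \ref{lem:P} gives $\|F\|^2_{\c L^2}\lesssim d_3d_4$, and \eqref{E2} follows.

Finally, we use
\[
\|f\|_{\cH^3}\lesssim\|f\|_2^{\frac14}\|f\|_{\cH^4}^{\frac34},\qquad d_3\lesssim d_1^{\frac13}d_4^{\frac23}.
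\]
With \eqref{E0}, \eqref{d1}, \eqref{E1} and H\"older's inequality, these bound the four terms in \eqref{E3} by constant multiples of $\va^{1/2}$, $\va^{1/2}$, $\va^{1/3}$ and $\va^{1/6}$, respectively.
\end{proof}

\section{Estimates along the field lines}\label{sec5}

This section proves Proposition \ref{boot}. The order in which the constants are chosen matters. We write $C_M$ for constants that depend only on $M$, and $C_K$ for those that may depend on $K$.

\begin{proof}[Proof of Proposition \ref{boot}]
Fix a label $a$ outside a null set. By \eqref{AN} and \eqref{first}, the first components of \eqref{string} read
\[
Du+\ka u-bb_x=-F,\qquad Db=bu_x .
\]
Define $\chi(t,s)$ by
\[
\chi(0,0)=0,\qquad \pp_s\chi(0,s)=b(0,\chi(0,s)),\qquad \pp_t\chi=u(t,\chi).
\]
The functions $\pp_s\chi$ and $b(t,\chi)$ solve the same linear ODE in $t$ and agree at $t=0$. Hence they agree for all $t$. In the variables $(t,s)$, the operators $D$ and $b\,\pp_x$ therefore become $\pp_t$ and $\pp_s$. It follows that $\hat u=u\circ\chi$ and $\hat b=b\circ\chi$ solve the linear system \eqref{ds} with $f=F\circ\chi$.

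Since $\pp_s=b\,\pp_x$ and $ds=dx/b$, the $H^2$ norms in $s$ and in $x$ are comparable. The constants depend only on $\inf b$ and on the $W^{1,\infty}$ norm of $b$, taken in either variable. Thus
\[
\|V(0)\|_{H^2}\le C_M,\qquad \|f(t)\|_{H^2}\le C_K\|F(t)\|_{\c L^2},
\]
and $\hat b-|\hat u|\ge1/C_M$ at $t=0$. By Lemma \ref{lem:lin} and \eqref{E3}, $\|V^f(t)\|_{H^2}\le C_K\va^{1/12}$. If $\va_0$ is small enough in terms of $K$, parts 1) and 2) of Lemma \ref{lem:lin} give
\begin{equation}\label{line}
\hat b-|\hat u|\ge1/C_M,\qquad \|V(t)\|_{H^2}\le C_M .
\end{equation}
We return to the variable $x$ using only these bounds. Since $h=\beta/b$, $m_1=\beta u/b$ and $q_1=1-\beta/b$, we obtain
\begin{equation}\label{imp1}
h\ge1/C_M,\qquad\beta-|m_1|\ge1/C_M,\qquad\|(m_1,q_1)\|_{\c L^2}\le C_M .
\end{equation}
By Lemma \ref{lem:trace} and \eqref{E3},
\begin{equation}\label{imp2}
\|(m_2,q_2)\|_{\c L^2}+\|w\|_{\cH^3}\le C_K\va^{\frac1{12}} .
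\end{equation}

It remains to bound $\Lambda$. The bounds \eqref{line} imply
\[
|m_1|+|\pp_xm_1|\le C_M\|\hat u\|_{W^{1,\infty}},\qquad |\pp_xq_1|\le C_M\|\hat b_s\|_{L^\infty}.
\]
We apply part 3) of Lemma \ref{lem:lin}, whose right side is bounded uniformly in $a$. The second components are again controlled by Lemma \ref{lem:trace}. The result is
\[
\Lambda^2\le\ka^{-1}\big(C_M\gamma_0+C_K\,\gamma_1*\|F\|_{\c L^2}\big)^2+C\big(\ka\|m\|_{\cH^3}^2+\ka^{-1}d_3^2\big).
\]
By \eqref{gam}, Young's convolution inequality and \eqref{E3},
\begin{equation}\label{imp3}
\int_0^T\Lambda^2\,dt\le C_M+C_K\va^{\frac16}.
\end{equation}
Now choose $K=4(C_M+M)$, with $C_M\ge1$ the largest of the constants in \eqref{imp1} and \eqref{imp3}. Then choose $\va_0$ small in terms of $K$. The estimates \eqref{imp1}--\eqref{imp3} give \eqref{bs} with $K/2$ in place of $K$. The bound in $\cH^4$ is \eqref{E1}.
\end{proof}

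\section{Proof of Theorem \ref{th2}}\label{sec6}

As noted after Lemma \ref{lem:moser}, we may assume \eqref{data}. In this section implicit constants depend only on $M$.

\subsection{Global existence and decay rates}
Suppose first that $w_0\in X^k$ for all $k$. Proposition \ref{local} gives a local tangentially smooth solution. The quantities in \eqref{bs} are continuous in time, so Proposition \ref{boot} shows that \eqref{bs} and the $\cH^4$ bound hold as long as the solution exists. The existence time in Proposition \ref{local} depends only on these bounds and on $\ka$. Hence the solution is global, and Lemma \ref{lem:E} holds with $T=\infty$.

Put $\tau=1+t/\ka$. By \eqref{E2}, the force on each line satisfies $\|f(t)\|_{H^2}\lesssim\tau^{-1/2}$. Direct integration gives
\[
\gamma_1*\tau^{-\frac12}\lesssim\tau^{-\frac12},\qquad \gamma_2*\tau^{-\frac12}\lesssim\tau^{-\frac14}.
\]
Parts 3) and 4) of Lemma \ref{lem:lin}, together with \eqref{line} for $t\le\ka$, yield
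\[
\|u(t)\|_\infty\lesssim\tau^{-\frac12},\qquad\|b(t)-\beta\|_\infty\lesssim\tau^{-\frac14}.
\]
Since $m_t+\ka m=n$ and $\|n\|_2\lesssim d_1\lesssim\tau^{-1/2}$, we also have $\|m\|_2\lesssim\tau^{-1/2}$. By Lemma \ref{lem:trace} and \eqref{E2},
\[
\|m_2\|_\infty^2\lesssim\|m\|_{\cH^1}d_2\lesssim\tau^{-1},\qquad
\|q_2\|_\infty^2\lesssim\|q\|_{\cH^1}d_2\lesssim\tau^{-\frac12}.
\]
As $v=m_2+uq_2$ and $B_2=bq_2$, part 1) follows.

For general data, we mollify $w_0$ in the variable $x$ only. This preserves \eqref{data}, because the conditions there are convex and invariant under translation. The corresponding global solutions satisfy all the bounds above uniformly. By Lemma \ref{lem:P}, their time derivatives are bounded in $L^2\cap L^\infty$, and their pressure gradients are bounded in $L^2$. The stability estimate \eqref{stab} shows that they converge in $C([0,T];L^2)$ for every $T$. The coefficients then converge boundedly and in measure, and the derivatives converge weakly. So the limit is a regular solution with the same bounds. It is unique by \eqref{stab}, and it solves \eqref{mhd} by Lemma \ref{lem:coord}.

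\subsection{Relaxation and smoothness}
By \eqref{string}, in the variables $(t,s)$ of Section \ref{sec5} each pair $(U_i,B_i)$, $i=1,2$, solves \eqref{ds}. The force is the corresponding component of $\na_{x,y}P$. Fix $T>0$. We apply part 2) of Lemma \ref{lem:lin} with $k=0$, starting from time $T$, and integrate over the lines, using $dxdy=\beta\,dsda$. The free part tends to zero by dominated convergence in $a$. Hence
\[
\limsup_{t\to\infty}\|W(t)\|_2^2\lesssim\ka^{-1}\int_T^\infty\|\na P\|_2^2\,dt .
\]
The right side tends to zero as $T\to\infty$, by Lemma \ref{lem:P} and \eqref{d1}.

Next let $\eta=Y-a$ and assume that $\eta(0)\in L^2$. Since $\eta_t=m_2\in L^2(0,\infty;L^2)$, we have $\|\eta(t)\|_2=o(\sqrt t)$. Also $\na\eta=(q_2,-q_1)$. The anisotropic Sobolev inequality gives
\[
\|\eta\|_\infty^4\lesssim\|\eta\|_2\|\eta_x\|_2\|\eta_a\|_2\|\eta_{xa}\|_2\lesssim\|\eta\|_2\,\tau^{-\frac12}\longrightarrow0 .
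\]
This proves part 2). Part 3) is Proposition \ref{smooth}. \qed

\section{Proofs of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec7}

We first express the hypotheses of Theorem \ref{th2} in Eulerian terms.

\begin{lemma}\label{lem:euler}
Let $\beta$ and $\Phi$ be as in Theorem \ref{th1}, and let $\phi=\Phi(y)+\psi$. Assume that $\pp_y\phi\ge1/R$ and $\|U\|_{H^4}+\|\psi\|_{H^5}\le R$. Then $B=\na^\perp\phi$ has flux coordinates with $Y-a\in L^2$, and
\[
\|W\|_{X^4}\le C(R,\beta)\big(\|U\|_{H^4}+\|\psi\|_{H^5}\big).
\]
If $U,\psi\in H^\infty$, then $W\in H^\infty$.
\end{lemma}

\begin{proof}
The label is $a(x,y)=\Phi^{-1}(\Phi(y)+\psi)$. By the Moser inequalities, $\|a-y\|_{H^5}\le C\|\psi\|_{H^5}$, and $\pp_ya$ is bounded above and below. So $(x,y)\mapsto(x,a)$ is a diffeomorphism, and composition with its inverse $\Psi$ is bounded on $H^4$. Now use
\[
B-\beta(a)e_1=\na^\perp\psi+(\beta(y)-\beta(a))e_1
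\]
and the embedding $H^4\subset X^4$. Higher derivatives are treated in the same way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The field $\bar B$ is a steady solution of the Euler equations. The theorem of \cite{HN} states that every bounded steady $C^2$ Euler flow in $\R^2$ whose modulus is bounded away from zero is a parallel shear flow. After a rotation, $\bar B=\beta(y)e_1$ with $\inf\beta>0$. Lemma \ref{lem:euler} gives \eqref{hyp}, so Theorem \ref{th2} applies. Both $B-\beta(a)e_1$ and $Y-a$ tend to zero uniformly, and $\beta$ is Lipschitz. Hence $B\to\bar B$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The data need not be sub-Alfv\'enic, so we first let the damping act for a fixed time. Choose $T_0$ such that $e^{-T_0}\|u_0\|_\infty\le\frac12\inf\pp_y\phi_0$. All constants below are independent of $L\ge1$.

\smallskip
\emph{Step 1: the interval $[0,T_0]$.} The classical energy method gives a unique local solution with $(U,B-\beta(y)e_1)\in H^\infty$. It continues as long as the $H^6$ norm of this perturbation stays bounded; see, for instance, \cite{Sch,Ma}. Let $\|f\|_{(L)}$ be the $H^6$ norm of $(x,y)\mapsto f(Lx,y)$.

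Consider the approximate solution $(U^*,B^*)=(e^{-t}U_0,B_0)$. It satisfies $U_t^*+U^*=0$ and $B^*_t=0$. In the variable $x'=x/L$, each of the operators $U^*\cdot\na$ and $B^*\cdot\na$ is $L^{-1}$ times a vector field independent of $L$. So $(U^*,B^*)$ solves \eqref{mhd}, with zero pressure, up to errors whose norm $\|\cdot\|_{(L)}$ is at most $C/L$.

Let $\Theta(t)=\|(U-U^*,B-B^*)\|_{(L)}$. We apply $(L\pp_x)^i\pp_y^j$, $i+j\le6$, to the equations for the difference and make the usual $L^2$ estimate. The pressure and the top-order terms cancel. In the variables $(x',y)$ the gradient is $(L^{-1}\pp_{x'},\pp_y)$, so the commutator estimates are uniform in $L$. Thus
\[
\Theta'\le C(\Theta+\Theta^2+L^{-1}),\qquad\Theta(0)=0 .
\]
For large $L$, the solution therefore exists on $[0,T_0]$ and $\Theta\le C/L$.

In particular, $\|v\|_{(L)}+\|B_2\|_{(L)}\le C/L$. Since $\phi_t=uB_2-vB_1$, we also have $\|\phi(T_0)-\phi(0)\|_{(L)}\le C/L$. We can thus write
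\[
U(T_0)=\Big(u_1,\frac{v_1}L\Big)\Big(\frac xL,y\Big),\qquad\phi(T_0)=\phi_1\Big(\frac xL,y\Big),
\]
where
\[
\|u_1-e^{-T_0}u_0\|_{H^6}+\|\phi_1-\phi_0\|_{H^6}\le C/L,\qquad\|v_1\|_{H^6}\le C .
\]
For large $L$ we have $\pp_y\phi_1-|u_1|\ge\frac14\inf\pp_y\phi_0$. By Lemma \ref{lem:euler}, the pair $((u_1,v_1),\na^\perp\phi_1)$ has flux coordinates $Y_1$ with $Y_1-a\in L^2$. Its perturbation $W_1$ lies in $H^\infty$, and $\|W_1\|_{X^4}\le C$.

\smallskip
\emph{Step 2: the interval $[T_0,\infty)$.} The function $(U,B)(T_0+Lt,Lx,Ly)$ should solve \eqref{mhd} with $\ka=L$. Its initial field has the flux coordinates $L^{-1}Y_1(x,La)$, relative to the profile $\beta(La)$. Its initial perturbation is $W_1(x,La)$, with the two vertical components divided by $L$.

Rescaling $a$ changes neither the $\c L^2$ norm nor the upper and lower bounds for $\beta$, and it multiplies the $\cH^4$ norm by $L^{-1/2}$. So the first two conditions in \eqref{hyp} hold with $M$ independent of $L$, and the $L^2$ norm is at most $CL^{-1/2}$. The constant $\va_0$ in Theorem \ref{th2} does not depend on $\ka$ or on the derivatives of $\beta$. Hence that theorem applies for all large $L$.

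Part 3) of Theorem \ref{th2} gives smoothness. Parts 1) and 2) give the decay estimates and the uniform convergence, as in the proof of Corollary \ref{cor}.
\end{proof}

\appendix
\section{}

This appendix solves the linear system \eqref{lin}, proves local well-posedness, and propagates regularity in $a$. Here constants may depend on $\ka$. The arguments are valid for every $\ka\ge0$, so they also apply to the ideal system.

\subsection{The linear system}

\begin{lemma}\label{lem:solve}
Let $\tilde w$ be tangentially smooth on $[0,T]$ with values in $\cA(K)$. Suppose that $S\in L^\infty(0,T;X^k)$ and $w_0\in X^k$ for all $k$, and that $m_0,q_0$ are divergence-free. Then \eqref{lin} has a unique tangentially smooth solution. For $k\ge2$,
\begin{equation}\label{linest}
\|w(t)\|_{X^k}\lesssim\|w_0\|_{X^k}+\int_0^t\|S\|_{X^k}\,dt',\qquad
\|n\|_{X^k}\lesssim\|w\|_{X^{k+1}}+\|S\|_{X^k},
\end{equation}
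with constants depending on $k$, $T$ and $\tilde w$.
\end{lemma}

\begin{proof}
Let $\Pi_\ell$ be the orthogonal projection of $L^2$ onto the divergence-free fields with $x$-frequency at most $\ell$. It commutes with $\pp_x$, and $\Pi_\ell\tilde G$ is invertible on its range because $\tilde G$ is positive definite. Applying $\Pi_\ell$ to the first equation of \eqref{lin} gives a linear ODE for $m,q$ in that range.

The derivations of \eqref{ell} and \eqref{ej} use only the test functions $\pp_x^jn$ and $\pp_x^jm$, so they apply to this ODE, with additional terms containing $S$. All $x$-derivatives of the coefficients are bounded, so the commutators are of lower order. We obtain
\[
\|n\|_{\cH^{k-1}}\lesssim\|w\|_{\cH^k}+\|S\|_{\cH^{k-1}},\qquad
\frac d{dt}\sum_{j\le k}e_j\lesssim\|w\|_{\cH^k}\big(\|w\|_{\cH^k}+\|S\|_{\cH^k}\big).
\]
A weak limit as $\ell\to\infty$ solves \eqref{lin} and satisfies the corresponding $\cH^k$ bounds. It is unique by the estimate for $e_0$.

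Lemma \ref{lem:trace} controls $(m_2,q_2)$ in $\c L^{k-2}$. By \eqref{F}, it also gives
\[
\|F\|_{\c L^{k-2}}\lesssim\|w\|_{\cH^k}+\|S\|_{X^k}.
\]
On almost every line, $(m_1,q_1)$ solves the one-dimensional system formed by \eqref{first} and $\pp_tq_1=\pp_xm_1$. We estimate it using the energy
\begin{equation}\label{1d}
\sum_{j\le k-2}\int\big(|\pp_x^jm_1|^2+\tilde\rho\,|\pp_x^jq_1|^2\big)\,dx
\end{equation}
and take the essential supremum in $a$. This gives the first bound in \eqref{linest}. The second follows from the $\cH^k$ bound for $n$, Lemma \ref{lem:trace} and \eqref{first}.
\end{proof}

\subsection{Local well-posedness}
Let $w$ and $w'$ be regular solutions of \eqref{sys} with the same $\beta$. Their difference solves \eqref{lin} with $\tilde w=w$. The source satisfies $|S|\lesssim|w-w'|$, because $w'$, $w'_x$ and $w'_t$ are bounded. The identity \eqref{ej} with $j=0$, and with $\int S\cdot(m-m')$ added on the right, gives
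\begin{equation}\label{stab}
\|(w-w')(t)\|_2\le Ce^{Ct}\|(w-w')(0)\|_2 .
\end{equation}
Here $C$ depends only on the bounds in the definition of a regular solution.

\begin{prop}\label{local}
Let $w_0\in\cA(M)$, $\|w_0\|_{\cH^4}\le M$, and $w_0\in X^k$ for all $k$. Then \eqref{sys} has a regular, tangentially smooth solution on $[0,T]$, where $T>0$ depends only on $M$ and $\ka$.
\end{prop}

\begin{proof}
Consider the tangentially smooth, divergence-free $\tilde w$ such that
\begin{equation}\label{class}
\tilde w(0)=w_0,\qquad\|\tilde w(t)\|_{X^4}\le K,\qquad\|\tilde w_t\|_\infty\le K_1\qquad(0\le t\le T).
\end{equation}
We require $K\ge2M$ and $K_1T\le1/(2M)$. Then $\tilde h$ and $\beta-|\tilde m_1|$ are at least $1/(2M)$, and $\|\tilde w\|_\infty\le C(M)$. So $\tilde w(t)\in\cA(K)$, and the energies $e_j$ and \eqref{1d} are comparable to the corresponding squared norms with constants depending only on $M$.

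Let $w$ solve \eqref{lin} with $S=0$ and data $w_0$. We have $Z(w)\lesssim\|w\|_{X^4}$, and Lemma \ref{lem:P} gives $\|F\|_{\c L^2}\le C(K)\|w\|_{X^4}$. We use \eqref{R} and \eqref{ej} for $j\le4$, the energy \eqref{1d} with $k=4$, and Lemma \ref{lem:trace}. Together they give
\[
\|w(t)\|_{X^4}^2\le C(M)+C(K,K_1,\ka)\int_0^t\|w\|_{X^4}^2\,dt'.
\]
By part 2) of Lemma \ref{lem:P}, $\|w_t\|_\infty\le C(K,\ka)\|w\|_{X^4}$, with a constant independent of $K_1$. We choose $K$, then $K_1$, then $T$, so that $w$ also satisfies \eqref{class}.

Starting from the constant function $w_0$, we obtain a sequence $w^{(\ell)}$ satisfying \eqref{class}. For each $k>4$, \eqref{R} and \eqref{ej} give
\[
\|w^{(\ell+1)}(t)\|_{\cH^k}^2\le C_k\|w_0\|_{\cH^k}^2+C_k\int_0^t\big(\|w^{(\ell+1)}\|_{\cH^k}^2+\|w^{(\ell)}\|_{\cH^k}^2\big)\,dt'.
\]
By induction on $\ell$, the sequence is bounded in $L^\infty(0,T;\cH^k)$. The argument for \eqref{stab} gives
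\[
\|(w^{(\ell+1)}-w^{(\ell)})(t)\|_2\le C\int_0^t\|w^{(\ell)}-w^{(\ell-1)}\|_2\,dt'.
\]
So the sequence converges in $C([0,T];L^2)$ to a regular solution $w$. By Lemma \ref{lem:P}, $w$, $n$ and $\na P$ are bounded in every $\cH^k$.

It remains to bound the norms $\c L^k$. By Lemma \ref{lem:trace}, $m_2$, $q_2$, $n_2$ and $P_x$ are bounded in all of them. On almost every line, Lemma \ref{lem:moser} and \eqref{F} then give
\[
\|hF\|_{H^k_x}\lesssim1+\|(m_1,q_1)\|_{H^k_x}.
\]
Since $w_x$ and $w_t$ are bounded, the one-dimensional energy estimate is linear in the highest norm. It bounds $(m_1,q_1)$ in $\c L^k$, and \eqref{first} then bounds $n_1$.
\end{proof}

\subsection{Regularity across the field lines}

\begin{prop}\label{smooth}
Let $\beta$ be smooth with bounded derivatives. Let $w$ be a regular, tangentially smooth solution on $[0,T]$ with $w_0\in H^\infty$. Then $w,w_t\in L^\infty(0,T;H^k)$ for all $k$.
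\end{prop}

\begin{proof}
We show by induction on $l$ that $\pp_a^l(w,n)\in L^\infty(0,T;X^k)$ for all $k$. The case $l=0$ is the hypothesis. Assume the claim for all orders up to $l-1$. Let $\Delta$ be a difference quotient in $a$, and put $w'=\Delta\pp_a^{l-1}w$.

We apply $\Delta\pp_a^{l-1}$ to \eqref{sys}. The pair $w'$ is tangentially smooth and divergence-free, and it solves \eqref{lin} with $\tilde w=w$. In each term of the source $S$, at least one of the $l$ operations in $a$ falls on a coefficient. Hence at most $l-1$ of them fall on $n$ or $w_x$, and these factors are bounded in every $X^k$ by the induction hypothesis. The only factor not already controlled is $w'$ itself. It comes from the coefficients, appears linearly, and carries no extra derivative.

Since $X^k$ is an algebra for $k\ge3$, we obtain
\[
\|S\|_{X^k}\le C_k\big(1+\|w'\|_{X^k}\big),\qquad k\ge3,
\]
uniformly in the step size of $\Delta$. By \eqref{linest} and Gronwall's inequality, $w'$ and $\Delta\pp_a^{l-1}n$ are bounded in $L^\infty(0,T;X^k)$ for every $k$, again uniformly. Letting the step size tend to zero completes the induction.
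\end{proof}

\end{document}
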